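\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\begin{document}

\title[Rough channel flows without stress diffusion]{Viscoelastic flows in a rough channel without stress diffusion:\\ a multiscale expansion and its maximal order}
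\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary Oldroyd model, \emph{without} diffusion of the elastic stress, in a channel with periodic roughness of size $\eps\ll1$. Near any nondegenerate Navier--Stokes flow, we construct and justify an asymptotic expansion of order $N$ as soon as the Weissenberg number is at most $c/(N+1)$. The leading boundary layer solves a nonlinear Oldroyd problem. The restriction is optimal up to the value of $c$: there are smooth Oldroyd-B data, with Weissenberg number of order $1/N$, for which no expansion of order $N$ exists, even away from the walls.
\end{abstract}

\maketitle

\section{Introduction}

The effect of a rough wall on a Newtonian flow is well understood. For periodic patterns of size $\eps$, the first correction to the no-slip condition is a Navier law, see Y.~Achdou, O.~Pironneau and F.~Valentin~\cite{APV} and W.~J\"ager and A.~Mikeli\'c~\cite{JM}. Higher order corrections were studied by D.~Bresch and V.~Milisic~\cite{BM} and, for very irregular boundaries, by M.~Higaki and J.~Zhuge~\cite{HZ}. Random patterns are treated in~\cite{BGV}.

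Less is known for non-Newtonian fluids. D.~G\'erard-Varet and A.~Wr\'oblewska-Kami\'nska~\cite{GVW} analysed the nonlinear boundary layer of a power-law fluid, which has no elasticity. J.~Page and T.~Zaki~\cite{PZ} studied viscoelastic flow over a wavy wall of small amplitude by linear analysis. The usual description of a viscoelastic fluid is the Oldroyd model~\cite{Ol}, whose stationary non-dimensional form is
\begin{equation}\label{model}
\left\{\begin{aligned}
\Rey\,u\cdot\nabla u-(1-r)\Delta u+\nabla p&=\dv\sigma+f,\\
\dv u&=0,\\
\lambda\big(u\cdot\nabla\sigma+g_a(\nabla u,\sigma)\big)+\sigma&=2r\D(u).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $p$ the pressure and $\sigma$ the symmetric elastic stress. The parameters are the Reynolds number $\Rey\ge0$, the Weissenberg number $\lambda\ge0$, and $r\in(0,1)$, $a\in[-1,1]$. We set $(\nabla u)_{ij}=\partial_ju_i$, we denote by $\D(u)$ and $\mathbb W(u)$ the symmetric and skew-symmetric parts of this matrix, and
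$$g_a(\nabla u,\sigma)=\sigma\mathbb W(u)-\mathbb W(u)\sigma-a\big(\sigma\D(u)+\D(u)\sigma\big).$$
The case $a=1$ is the Oldroyd-B model.

The closest work to ours is that of L.~Chupin and S.~Martin~\cite{CM}. They add a diffusion term $-\mathrm D\Delta\sigma$, with $\mathrm D>0$, to the last equation and obtain, for small data, an expansion in $\eps$ at any order. Their correctors solve Stokes and Laplace problems. They point out that this expansion does not apply, even formally, to the standard model $\mathrm D=0$, and they leave that case open.

The present paper treats the case $\mathrm D=0$. We justify an expansion of order $N$ when $\lambda\le c/(N+1)$, and we replace the smallness of the Reynolds number by a nondegeneracy condition. In view of~\cite{CM}, one would expect a single smallness condition to give all orders. We prove that this is false, and that $1/N$ is the correct scale.

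Several ingredients come from earlier work. Solving~\eqref{model} by iteration with a frozen transport field goes back to M.~Renardy~\cite{Re85}. We estimate tangential derivatives by energy and recover normal ones from the equations, as A.~Matsumura and T.~Nishida~\cite{MN} did for compressible flows. The alternation of outer problems and boundary layers is that of~\cite{CM}. The negative result rests on the limited smoothness of the stress at a hyperbolic stagnation point, which is known from explicit extensional flows and from computations~\cite{Re06,TS,BMS}. We need this phenomenon for the coupled system with a smooth force, and we obtain it from a positivity argument.

The results are stated in Section~\ref{S2}. Section~\ref{S3} introduces the ansatz and the elementary problems, which are solved in Section~\ref{S4}. Section~\ref{S5} contains the error estimates, and Section~\ref{S6} the proof of optimality. The questions that remain open are listed in Section~\ref{S7}.

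\section{The Oldroyd system in a rough channel: statement of the results}\label{S2}

Let $d\in\{1,2\}$, $n=d+1$ and $\T=\R/\mathbb Z$. Let $H\in C^\infty(\T^d)$ be positive and let $f$ be smooth on $\T^d\times\R$. For $1/\eps\in\mathbb N$ we set
$$\omega_\eps=\{(x,y)\in\T^d\times\R:\ -\eps H(x/\eps)<y<1\},\qquad\omega_0=\T^d\times(0,1).$$
We study~\eqref{model} in $\omega_\eps$ with $u=0$ on $\partial\omega_\eps$. There is no boundary condition on $\sigma$.

For $\lambda=0$ the problem in $\omega_0$ is the Navier--Stokes system with viscosity $1$. We fix one of its solutions $(u_*,p_*)$, which is smooth.

\begin{definition}
The flow $u_*$ is \emph{nondegenerate} if $w=0$ is the only divergence-free field in $H^1_0(\omega_0)$ for which $\Rey(u_*\cdot\nabla w+w\cdot\nabla u_*)-\Delta w$ is a gradient.
\end{definition}

This is automatic when $\Rey\|\nabla u_*\|_{L^\infty}$ is small. By the Fredholm alternative and Stokes regularity, it implies that for $g\in L^2(\omega_0)$ the adjoint problem
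\begin{equation}\label{adjoint}
-\Delta\varphi+\nabla\pi-2\Rey\,\D(\varphi)u_*=g,\qquad\dv\varphi=0,\qquad\varphi|_{\partial\omega_0}=0
\end{equation}
has a solution with $\|\varphi\|_{H^2}+\|\pi\|_{H^1}\le C_*\|g\|_{L^2}$.

\begin{notation}
A constant is \emph{structural} if it depends only on $d,r,H,\Rey$ and on upper bounds for $\|u_*\|_{H^5}$ and $C_*$. The letters $C,c$ denote positive structural constants. In particular they do not depend on any order of differentiation or of expansion. Constants denoted $K$, or implicit in $O(\cdot)$, may also depend on $f$, $u_*$ and these orders, but not on $\eps$. Functions on $\omega_0$ are extended to $y<0$ by a fixed operator which is bounded on all Sobolev spaces.
\end{notation}

\begin{theorem}\label{th1}
Assume that $u_*$ is nondegenerate. There are structural constants $\lambda_*,c_*,\kappa_0>0$ such that the following holds for every integer $N\ge0$ and every
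$$0\le\lambda\le\frac{\lambda_*}{N+1}.$$
\begin{itemize}
\item \emph{Profiles.} The elementary problems of Section~\ref{S3} define functions $(u_k,p_k,\sigma_k)(x,y)$ and $(U_k,P_k,\Sigma_k)(x,X,Y)$, $0\le k\le N$. The latter are $O(e^{-\kappa_0Y})$.
\item \emph{Existence and uniqueness.} For small $\eps$, the problem in $\omega_\eps$ has a solution $(u^\eps,p^\eps,\sigma^\eps)\in H^4\times H^3\times H^3$. Up to a constant in the pressure, it is the only solution in $W^{1,\infty}\times L^2\times L^2$ such that
\begin{equation}\label{class}
\lambda\|\nabla u\|_{L^\infty}+\Rey\|u-u_*\|_{L^\infty}\le c_*.
\end{equation}
\item \emph{Expansion.} With $(X,Y)=(x/\eps,y/\eps)$ and a suitable constant in the pressure,
\begin{multline*}
\Big\|u^\eps-\sum_{k=0}^N\eps^k(u_k+\eps U_k)\Big\|_{W^{1,\infty}(\omega_\eps)}
+\Big\|p^\eps-\sum_{k=0}^N\eps^k(p_k+P_k)\Big\|_{L^\infty(\omega_\eps)}\\
+\Big\|\sigma^\eps-\sum_{k=0}^N\eps^k(\sigma_k+\Sigma_k)\Big\|_{L^\infty(\omega_\eps)}\le K\eps^{N+1}.
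\end{multline*}
\end{itemize}
\end{theorem}

When $\Rey=0$, the system is unchanged if $(u,p,\sigma,f)$ is multiplied and $\lambda$ is divided by the same positive number. The hypothesis can then be written $(N+1)\lambda\|f\|_{H^3(\omega_0)}\le c$. The next result shows that only the value of $c$ can be improved. We set $\cK=\T^2\times(\frac14,\frac34)$, a region where the boundary layers are exponentially small.

\begin{theorem}\label{th2}
Let $d=2$, $a=1$, $\Rey=0$ and $r\in(0,1)$, and let $H$ depend only on $X_1$. There is a constant $C_1$ with the following property. For every large $N$, there exist $0<\lambda\le2/N$ and a smooth force with $\|f\|_{H^3(\omega_0)}\le C_1$ such that the solution $\sigma^\eps$, given by Theorem~\ref{th1} at order $1$, does not satisfy
\begin{equation}\label{false}
\Big\|\sigma^\eps-\sum_{k=0}^N\eps^k\varsigma_k\Big\|_{L^2(\cK)}=O(\eps^{N+1})
\end{equation}
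for any choice of $\varsigma_0,\dots,\varsigma_N\in L^2(\cK)$.
\end{theorem}

\section{Asymptotic expansion}\label{S3}

\subsection{Main ideas: ansatz}

Near the rough wall the velocity is of size $\eps$ and varies on the scale $\eps$. Hence $u\cdot\nabla$ and $\nabla u$ are both of order one, and no term of the constitutive law is negligible. The stress corrector must be of order $1$, whereas it is of order $\eps$ in~\cite{CM}. We therefore look for
$$u\sim\sum_{k\ge0}\eps^k(u_k+\eps U_k),\qquad p\sim\sum_{k\ge0}\eps^k(p_k+P_k),\qquad\sigma\sim\sum_{k\ge0}\eps^k(\sigma_k+\Sigma_k).$$
The correctors are defined for $x\in\T^d$ and $(X,Y)$ in
$$\Omega=\{(X,Y)\in\T^d\times\R:\ Y>-H(X)\},\qquad\Gamma=\partial\Omega,$$
and they tend to $0$ as $Y\to\infty$. On such functions $\nabla,\dv,\D$ act in $(X,Y)$. We put $\nabla_x=(\partial_{x_1},\dots,\partial_{x_d},0)$ and $\nabla^\eps=\nabla+\eps\nabla_x$, and we define $\dv^\eps$ and $\D^\eps$ accordingly. For $(u,p,\sigma)=(\eps V,P,S)$, system~\eqref{model} reads $\cN^\eps(V,P,S)=0$, where
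$$\cN^\eps(V,P,S)=\begin{pmatrix}
\dv^\eps\big(2(1-r)\D^\eps(V)+S-PI-\eps^2\Rey\,V\otimes V\big)+\eps f(x,\eps Y)\\
\dv^\eps V\\
S+\lambda\big(V\cdot\nabla^\eps S+g_a(\nabla^\eps V,S)\big)-2r\D^\eps(V)
\end{pmatrix}.$$
We shall have $u_0(x,0)=0$. Substituting $y=\eps Y$ in $\sum\eps^k(\eps^{-1}u_k,p_k,\sigma_k)$ then gives the formal series $(\mathsf u,\mathsf p,\mathsf s)=\sum\eps^k(\mathsf u_k,\mathsf p_k,\mathsf s_k)$, with
$$\mathsf u_k=\sum_{j=0}^{k+1}\frac{Y^j}{j!}\partial_y^ju_{k+1-j}(x,0),\qquad(\mathsf p_k,\mathsf s_k)=\sum_{j=0}^{k}\frac{Y^j}{j!}\partial_y^j(p_{k-j},\sigma_{k-j})(x,0).$$
We ask that the outer series solve~\eqref{model}, and that $(U,P,\Sigma)=\sum\eps^k(U_k,P_k,\Sigma_k)$ satisfy
\begin{equation}\label{formal}
\cN^\eps(\mathsf u+U,\mathsf p+P,\mathsf s+\Sigma)-\cN^\eps(\mathsf u,\mathsf p,\mathsf s)=0\ \text{ in }\Omega,\qquad\mathsf u+U=0\ \text{ on }\Gamma.
\end{equation}

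\subsection{Elementary problems}\leavevmode

\medskip\noindent$\blacksquare$ \textbf{Main order.} Problem $\mathrm{pb}^{(0)}$ is~\eqref{model} for $(u_0,p_0,\sigma_0)$ in $\omega_0$, with $u_0=0$ on $\partial\omega_0$. The wall shear $\gamma(x)=\partial_yu_0(x,0)$ is horizontal. Moreover $\sigma_0(x,0)=\sigma^{\gamma(x)}$, where for small $\lambda|\gamma|$ the matrix $\sigma^\gamma$ is the unique solution of
$$\sigma^\gamma+\lambda g_a(\gamma\otimes e_n,\sigma^\gamma)=r(\gamma\otimes e_n+e_n\otimes\gamma).$$

\medskip\noindent$\blacksquare$ \textbf{Main boundary layer.} For a horizontal vector $\gamma$, consider
$$\mathrm{PB}^{(0)}\left\{\begin{aligned}
&-(1-r)\Delta V+\nabla P=\dv S,\qquad\dv V=0&&\text{in }\Omega,\\
&\lambda\big(V\cdot\nabla S+g_a(\nabla V,S)\big)+S=2r\D(V)&&\text{in }\Omega,\\
&V=0&&\text{on }\Gamma,\\
&(\nabla V,P,S)\to(\gamma\otimes e_n,0,\sigma^\gamma)&&\text{as }Y\to\infty,
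\end{aligned}\right.$$
and set $\cV(\gamma)=\lim_{Y\to\infty}(V-\gamma Y)$. We denote by $(V_0,P_0,S_0)$ the solution for $\gamma=\gamma(x)$, and we put
$$b_1(x)=\cV(\gamma(x)),\qquad U_0=V_0-\gamma Y-b_1,\qquad\Sigma_0=S_0-\sigma^\gamma.$$

\medskip\noindent$\blacksquare$ \textbf{Main correction of order $k\ge1$.} In $\omega_0$,
$$\mathrm{pb}^{(k)}\left\{\begin{aligned}
&\Rey\sum_{i+j=k}u_i\cdot\nabla u_j-(1-r)\Delta u_k+\nabla p_k=\dv\sigma_k,\qquad\dv u_k=0,\\
&\lambda\sum_{i+j=k}\big(u_i\cdot\nabla\sigma_j+g_a(\nabla u_i,\sigma_j)\big)+\sigma_k=2r\D(u_k),\\
&u_k(x,0)=b_k(x),\qquad u_k(x,1)=0.
\end{aligned}\right.$$

\medskip\noindent$\blacksquare$ \textbf{Boundary layer of order $k\ge1$.} Let $b_{k+1}$ stand for $u_{k+1}(x,0)$, which is not yet known. In the coefficient of $\eps^k$ in~\eqref{formal}, it occurs only in $(\mathsf u_k+U_k)\cdot\nabla S_0$ and in the boundary condition. We thus take $W_k=U_k+b_{k+1}$ as the unknown, and this coefficient reads
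$$\mathrm{PB}^{(k)}\left\{\begin{aligned}
&\dv\big(2(1-r)\D(W_k)+\Sigma_k-P_kI\big)=F_k,\qquad\dv W_k=-\dv_xU_{k-1},\\
&\lambda\big(V_0\cdot\nabla\Sigma_k+W_k\cdot\nabla S_0+g_a(\nabla V_0,\Sigma_k)+g_a(\nabla W_k,S_0)\big)\\
&\hspace{5cm}+\Sigma_k-2r\D(W_k)=G_k,\\
&W_k=-\sum_{j=1}^{k+1}\frac{Y^j}{j!}\partial_y^ju_{k+1-j}(x,0)\quad\text{on }\Gamma.
\end{aligned}\right.$$
The sources $F_k,G_k$ collect the remaining terms. Each of these is a derivative, of order at most two, of a corrector of index less than $k$. It may be multiplied by another such factor, or by a polynomial in $Y$ built from the traces of $u_i,\sigma_i$, $i\le k$, and of their derivatives. We ask that $(\nabla W_k,P_k,\Sigma_k)$ decay, and we \emph{define}
$$b_{k+1}=\lim_{Y\to\infty}W_k,\qquad U_k=W_k-b_{k+1}.$$
The problems are solved in the order $\mathrm{pb}^{(0)},\mathrm{PB}^{(0)},\mathrm{pb}^{(1)},\mathrm{PB}^{(1)},\dots$

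\section{Analysis of the elementary problems: well-posedness and decay}\label{S4}

\subsection{A reference linear problem}

We treat three domains at once. In each of them the coordinates are called $(X,Y)$, and a number $\iota$ measures inertia:
$$\text{(F)}\ \ \cO=\omega_0,\ \iota=1;\qquad\text{(B)}\ \ \cO=\Omega,\ \iota=0;\qquad\text{(R)}\ \ \cO=\eps^{-1}\omega_\eps,\ \iota=\eps.$$
In case (F) we replace $H$ by $0$. In case (R), $u_*$ is evaluated at $(\eps X,\eps Y)$. A \emph{cell} is the intersection of $\cO$ with $(j+(0,1)^d)\times(-\infty,1)$ or with $(j+(0,1)^d)\times(l,l+1)$, where $j\in\mathbb Z^d$ and $l\ge1$ is an integer.

\begin{notation}
We set $\|g\|_m=\sum_{|\beta|\le m}\|e^{\kappa Y}\partial^\beta g\|_{L^2(\cO)}$ and call $\mathcal H^m$ the corresponding space. Here $\kappa=0$ in cases (F) and (R), and $\kappa\in[\kappa_0,2\kappa_0]$ in case (B). The supremum over all cells of the unweighted $H^m$ norm is denoted $\|g\|_{m,\ul}$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$.
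\end{notation}

Put $m^*=\max(3,m-1)$. Since $n\le3$, the Sobolev embeddings in each cell give
\begin{equation}\label{product}
\begin{aligned}
\|bg\|_k&\le C\|b\|_{3,\ul}\|g\|_k&&(k\le3),\\
\|\nabla^ib\,\nabla^jg\|_0&\le K\|b\|_{m^*,\ul}\|g\|_{m-1}&&(i,j\ge1,\ i+j\le m).
\end{aligned}
\end{equation}
If $w=0$ on $\partial\cO$, integration along vertical lines and Hardy's inequality give
\begin{equation}\label{hardy}
\|(1+|Y|)^{-1}w\|_{L^2}\le C\|\nabla w\|_{L^2},\qquad\text{and}\quad\|w\|_{0,\ul}\le C\|\nabla w\|_0\ \text{ in case (B)}.
\end{equation}
Let $Z_1,\dots,Z_n$ be the images of the coordinate vector fields under the diffeomorphism $(X,t)\mapsto(X,t-\chi(t)H(X))$, $t\ge0$. They commute, they equal $\partial_1,\dots,\partial_n$ for $Y\ge\frac12$, and $Z_1,\dots,Z_d$ are tangent to $\partial\cO$. For some $\theta\in(0,1)$ to be chosen, we put
$$|g|_m=\max_{|\beta|=m}\theta^{\beta_n}\|Z^\beta g\|_0.$$
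Then $\|g\|_m$ is equivalent to $|g|_m+\|g\|_{m-1}$. In this seminorm the leading constants will not depend on $m$.

A field $v$ is \emph{admissible} if it is Lipschitz, divergence-free and zero on $\partial\cO$, and if $v\cdot e_n$ is bounded in case (B). We set $\mu(v)=\lambda\|\nabla v\|_{L^\infty}$, to which we add $\lambda\|v\cdot e_n\|_{L^\infty}$ in case (B). With $\cI w=\iota\Rey(u_*\otimes w+w\otimes u_*)$, the reference problem is
\begin{equation}\label{L}
\left\{\begin{aligned}
&\dv\big(2(1-r)\D(w)+s-qI-\cI w-F\big)=0,\qquad\dv w=h,\\
&s+\lambda v\cdot\nabla s-2r\D(w)=G,\qquad w|_{\partial\cO}=0,
\end{aligned}\right.
\end{equation}
where $s$ and $G$ are symmetric. We write $z=(\nabla w,q,s)$ and $\cF=(F,h,G)$. In cases (F) and (R), $q$ and $h$ have zero mean. A source in the momentum equation is put in the form $\dv F$ by vertical integration from the top of $\cO$. This operation is bounded on $\mathcal H^m$, with norm $O(1/\eps)$ in case (R).

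\begin{proposition}\label{linear}
There are structural constants $\kappa_0,\theta,c_0,C_0$ such that the following holds for admissible $v$, with $\eps\le c_0$ in case \textup{(R)}.
\begin{enumerate}
\item If $\mu(v)\le c_0$, every solution of~\eqref{L} with $z\in L^2$ satisfies $\|z\|_0\le C_0\|\cF\|_0$.
\item Let $m\ge1$, $m\mu(v)\le c_0$ and $\|\nabla v\|_{\max(3,m),\ul}<\infty$. For $\cF\in\mathcal H^m$ there is a unique solution $z\in\mathcal H^m$, and
\begin{equation}\label{tame}
|z|_m\le C_0|\cF|_m+K\big(\|z\|_{m-1}+\|\cF\|_{m-1}\big).
\end{equation}
Here $K$ depends on $\lambda$ and $v$ only through a bound on $\lambda\|\nabla v\|_{m^*,\ul}$. It is structural if $m\le3$ and this bound is $1$.
\end{enumerate}
\end{proposition}

We use two classical facts~\cite{Ga}. The first is Bogovskii's theorem: on a bounded Lipschitz domain, $\dv$ has a bounded right inverse from $L^2$ functions of zero mean to $H^1_0$. The second is local regularity for the Stokes system, up to a smooth no-slip boundary: the $H^m$ norm of $(\nabla w,q)$ on a bounded set is controlled by the $H^m$ norm of $(F,h)$ and the $L^2$ norm of $(\nabla w,q)$ on a neighbourhood.

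\begin{proof}
In Steps 1 to 4 we omit $\cI$. We also replace $2r$ in the constitutive equation by $2\varrho$, with $0\le\varrho\le r$. The estimates are uniform in $\varrho$.

\smallskip\textbf{Step 1: estimate without weight.} In this step norms are those of $L^2(\cO)$. Every $h\in L^2$, of zero mean in cases (F) and (R), is the divergence of a field vanishing on $\partial\cO$ whose gradient has norm at most $C\|h\|$. In case (R), Bogovskii's theorem in the lowest cells reduces this to a function supported in $\eps^{-1}\omega_0$, where the constant is invariant by dilation. In case (B), we first subtract $\dv(\phi(Y)e_n)$, where $\phi=0$ for $Y\le0$ and $\phi'$ is, on $(l,l+1)$, the integral of $h$ over the corresponding cell. We then apply the theorem in each cell. It follows that $\|q\|\le C(\|\nabla w\|+\|s\|+\|F\|)$.

The flow of $v$ defines a unitary group on $L^2$. Compactly supported Lipschitz functions form a dense invariant subspace, hence a core for its generator. So $v\cdot\nabla$ is skew-adjoint on $\{S\in L^2:v\cdot\nabla S\in L^2\}$, and $(1+\lambda v\cdot\nabla)^{-1}$ is a contraction with nonnegative quadratic form. Therefore, for $S,A,G\in L^2$,
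\begin{equation}\label{transport}
S+\lambda v\cdot\nabla S=2\varrho A+G\ \Longrightarrow\ \|S\|\le2\|A\|+\|G\|,\quad\langle S,A\rangle\ge-\|G\|\,\|A\|.
\end{equation}
We test the momentum equation with $w$, which~\eqref{hardy} allows in case (B):
$$2(1-r)\|\D(w)\|^2+\langle s,\D(w)\rangle=\langle q,h\rangle+\langle F,\nabla w\rangle.$$
With~\eqref{transport} and Korn's inequality $\|\nabla w\|^2\le2\|\D(w)\|^2$, this gives $\|z\|\le C\|\cF\|$.

\smallskip\textbf{Step 2: the weight in case (B).} Let $T=2(1-r)\D(w)+s-qI-F$, and denote by a bar the average in $X$ for $Y>0$. The vector $\overline{Te_n}$ is constant and square integrable, hence zero. Thus $Te_n=\dv\Xi$ for $Y>0$, where $\Xi$ has zero last column and $\|\Xi(\cdot,Y)\|_{L^2}\le\|T(\cdot,Y)\|_{L^2}$. Put $\psi=\kappa\min(Y_+,l)$ and $\tilde w=e^\psi w-\int_0^{Y_+}\psi'e^\psi\bar w$. Then
$$\dv\big(e^\psi(T-\psi'\Xi)\big)=0,\qquad\nabla\tilde w=e^\psi\big(\nabla w+\psi'(w-\bar w)\otimes e_n\big).$$
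Also $v\cdot\nabla(e^\psi s)=e^\psi(v\cdot\nabla s+\psi'(v\cdot e_n)s)$. By Poincar\'e's inequality on $\T^d$, the triple $(\tilde w,e^\psi q,e^\psi s)$ solves the same problem with data of $L^2$ norm at most $C\|e^\psi\cF\|_{L^2}+C\kappa\|e^\psi z\|_{L^2}$. We apply Step~1, choose $\kappa_0$ small and let $l\to\infty$.

\smallskip\textbf{Step 3: derivatives.} Assume that $z,\cF\in\mathcal H^m$, let $|\beta|=m$, and put $R=K(\|z\|_{m-1}+\|\cF\|_{m-1})$. Write $v\cdot\nabla=\sum v^jZ_j$. Since $v$ vanishes on the boundary, $|Z_iv^j|\le C\|\nabla v\|_{L^\infty}$. The leading part of $[Z^\beta,v\cdot\nabla]$ is $\sum_{i,j}\beta_i(Z_iv^j)Z^{\beta-e_i+e_j}$. So~\eqref{product} gives
\begin{equation}\label{comm}
\lambda\|[Z^\beta,v\cdot\nabla]s\|_0\le Cm\mu(v)\theta^{-\beta_n-1}|z|_m+R.
\end{equation}

Suppose first that $\beta_n=0$. Then $Z^\beta w=0$ on $\partial\cO$. The commutators of $Z^\beta$ with $\nabla$ and $\dv$ have order $m$, and their coefficients are supported in $\{Y\le\frac12\}$. Hence $\|[Z^\beta,\nabla]w\|_0\le R$, and $[Z^\beta,\dv]T=\dv F'$ with $\|F'\|_0\le R$. In cases (F) and (R), one integration by parts shows that the projection of $Z^\beta q$ on the constants has norm at most $R$. Steps 1 and 2, applied to $Z^\beta(w,q,s)$, give
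$$\|Z^\beta z\|_0\le C|\cF|_m+Cm\mu(v)\theta^{-1}|z|_m+CR.$$

Suppose now that $\beta_n\ge1$. Put
$$(W,Q,S)=e^{\kappa Y}Z^\beta z,\qquad\xi=e^{\kappa Y}Z^\beta Z_nw,\qquad E=\theta^{-\beta_n}\big(\theta|z|_m+|\cF|_m\big)+R.$$
Let $W^{\rm s}$ be the symmetric part of $W$, and let $\approx$ mean equality up to a function of $L^2$ norm at most $CE$. Write $\nabla=\sum\nu^kZ_k$ and $\nu=\nu^n$, so that $c\le|\nu|\le C$. For $k\le d$ we have $e^{\kappa Y}Z^{\beta-e_n+e_k}z\approx0$ and $Z^\beta Z_kw=Z^{\beta-e_n+e_k}Z_nw$. This gives the first of the relations
$$W\approx\xi\otimes\nu,\qquad\xi\cdot\nu\approx0,\qquad\big(2(1-r)W^{\rm s}+S-QI\big)\nu\approx0.$$
The second follows by taking the trace, and the third by applying $Z^{\beta-e_n}$ to $\sum(Z_kT)\nu^k=0$. In $L^2$ norms, they imply $\|W\|+\|\xi\|\le C(\|W^{\rm s}\|+E)$ and $\|Q\|\le C(\|W\|+\|S\|+E)$. The scalar product of the third relation with $\xi$ yields
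$$2(1-r)\|W^{\rm s}\|^2+\langle S,W^{\rm s}\rangle\le CE\big(\|W\|+\|S\|+E\big).$$
On the other hand $S+\lambda v\cdot\nabla S=2\varrho W^{\rm s}+G'$, with
$$G'=e^{\kappa Y}\big(Z^\beta G-\lambda[Z^\beta,v\cdot\nabla]s\big)+\lambda\kappa(v\cdot e_n)S.$$
By~\eqref{transport}, we get $\|Z^\beta z\|_0\le C(E+\|G'\|)$.

We multiply by $\theta^{\beta_n}$, use~\eqref{comm} and collect the two cases:
$$|z|_m\le C\big(\theta+m\mu(v)\theta^{-1}\big)|z|_m+C|\cF|_m+CR.$$
The constant $C$ depends neither on $m$ nor on $\theta$. Choosing $\theta$ and then $c_0$ proves~\eqref{tame}. By induction, $\|z\|_m\le K\|\cF\|_m$.

\smallskip\textbf{Step 4: existence.} Given $s,F,h\in\mathcal H^m$, the Stokes system has a solution $(w,q)$ by the Lax--Milgram lemma and Step~1. Step~2 and local regularity, summed over the cells, show that $(\nabla w,q)\in\mathcal H^m$. This also settles the case $\lambda=0$, which is a Stokes system.

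Let $\lambda>0$. We regard the problem as an equation for $s$ in the Banach space $\{s\in\mathcal H^m:v\cdot\nabla s\in\mathcal H^m\}$. By the chain rule and Gronwall's lemma, the flow $\Phi_t$ of $v$ satisfies $\|G\circ\Phi_t\|_m\le K'e^{K'|t|}\|G\|_m$ for some $K'=K'(v,m)$. If $\varrho=0$ and $\lambda$ is replaced by a small enough $\lambda'>0$, the equation is therefore solved by $s=\int_0^\infty e^{-t}G\circ\Phi_{-\lambda't}\,dt$. The estimate of Step~3 is uniform along the segment from $(0,\lambda')$ to $(\varrho,\lambda)$, and the method of continuity applies.

\smallskip\textbf{Step 5: inertia.} We restore $\cI$ in cases (F) and (R). Since $\iota\|w\|_0\le C\|\nabla w\|_0$, we have $\|\cI w\|_m\le K\|z\|_{m-1}$. So~\eqref{tame} is preserved and $\cI$ is a compact perturbation. By the Fredholm alternative, it only remains to prove (1).

This estimate is invariant by dilation, so in case (R) we work in $\omega_\eps$. Step~1 gives $\|z\|\le C(\|\cF\|+\|w\|)$ in $L^2(\omega_\eps)$. Solve~\eqref{adjoint} with $g=w|_{\omega_0}$ and test~\eqref{L} with $\varphi$, extended by zero:
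$$\int_{\omega_0}|w|^2=\int_{\omega_0}\big((F-G+\lambda v\cdot\nabla s):\nabla\varphi-\pi h\big)+\int_{\{y=0\}}w\cdot\big(2\D(\varphi)-\pi I\big)e_n.$$
The $L^2$ norms of $w$ on $\{y=0\}$ and on $\{y<0\}$ are at most $C\sqrt\eps\|\nabla w\|$. Let $\Psi\in H^1(\omega_\eps)$ be the even reflection of $\nabla\varphi$. Its $L^2$ norm on $\{y<0\}$ is at most $C\sqrt\eps\|\varphi\|_{H^2}$. Moreover $\|\lambda v\cdot\nabla s\|\le C(\|z\|+\|G\|)$ and $\int_{\omega_\eps}(v\cdot\nabla s):\Psi=-\int_{\omega_\eps}s:(v\cdot\nabla\Psi)$. Hence
$$\|w\|\le C\|\cF\|+C\big(\sqrt\eps+\mu(v)\big)\|z\|,$$
which proves (1) for small $c_0$. Case (F) is the same, without the terms in $\sqrt\eps$.
\end{proof}

\begin{corollary}\label{pert}
Under the assumptions of Proposition~\ref{linear}\textup{(2)}, let $\cB$ be a linear operator such that
\begin{equation}\label{Bcond}
\|\cB z\|_0\le\frac{\|z\|_0}{2C_0},\qquad|\cB z|_k\le\frac{|z|_k}{2C_0}+K\|z\|_{k-1}\quad(1\le k\le m).
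\end{equation}
For $0\le k\le m$ and $\cF\in\mathcal H^k$, problem~\eqref{L} with data $\cF+\cB z$ has a unique solution $z\in\mathcal H^k$, and $\|z\|_k\le K\|\cF\|_k$.
\end{corollary}

\begin{proof}
For the operators $t\cB$, $0\le t\le1$, the estimate follows from Proposition~\ref{linear} by induction on $k$. The method of continuity gives existence for $k\ge1$, and density gives it for $k=0$.
\end{proof}

Linearizing~\eqref{model} around a velocity $\bar v$ and a stress $\bar\tau$ leads to
\begin{equation}\label{B}
\cB z=\Big(\iota\Rey(v'\otimes w+w\otimes v'),\ 0,\ -\lambda\big[g_a(\nabla\bar v,s)+g_a(\nabla w,\bar\tau)+w\cdot\nabla\bar\tau\big]\Big),
\end{equation}
where $v'=\iota\bar v-u_*$. By~\eqref{hardy} and the Leibniz rule, \eqref{Bcond} holds if the following quantity is below a structural constant:
\begin{equation}\label{small}
\begin{aligned}
&\lambda\big\|\big(\nabla\bar v,\bar\tau,(1+|Y|)\nabla\bar\tau\big)\big\|_{L^\infty}+\Rey\|v'\|_{L^\infty}&&\text{in cases (F) and (R)},\\
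&\lambda\|(\nabla\bar v,\bar\tau)\|_{L^\infty}+\lambda\|\nabla\bar\tau\|_2&&\text{in case (B)}.
\end{aligned}
\end{equation}
The same norms of the derivatives up to order $m$ must be finite, but they only affect $K$.

\subsection{The nonlinear problems}

\begin{proposition}\label{nonlinear}
Let $m\ge3$ and $m\lambda\le c$.
\begin{enumerate}
\item Problem $\mathrm{pb}^{(0)}$ has a solution such that $z=(\nabla u_0,p_0,\sigma_0)-(\nabla u_*,p_*,2r\D(u_*))$ satisfies $\|z\|_3\le C\lambda$ and $\|z\|_m\le K$.
\item For $|\gamma|\le1+\|\nabla u_*\|_{L^\infty}$, problem $\mathrm{PB}^{(0)}$ has a solution $V=(1-\chi(Y))Y\gamma+w$, $P=q$, $S=\sigma^\gamma+s$ with $\|z\|_3\le C$ and $\|z\|_m\le K$ for $\kappa=2\kappa_0$.
\end{enumerate}
Each solution is unique in the stated ball of $\mathcal H^3$.
\end{proposition}

\begin{proof}
Let $(v_*,\tau_*)$ be $(u_*,2r\D(u_*))$ in the first case and $((1-\chi)Y\gamma,\sigma^\gamma)$ in the second. Both problems are~\eqref{L} with $v=v_*+w$ and data
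\begin{equation}\label{Fz}
\cF(z)=\cF_*+\Big(\iota\Rey\,w\otimes w,\ 0,\ -\lambda\big[w\cdot\nabla\tau_*+g_a(\nabla v_*,s)+g_a(\nabla w,\tau_*+s)\big]\Big).
\end{equation}
The term $\cF_*$ is smooth, with zero second component. In the first case $\|\cF_*\|_3\le C\lambda$. In the second it is supported in $\{Y\le\frac12\}$ and $\|\cF_*\|_3\le C$.

Start from $z^0=0$, and let $z^{i+1}$ solve~\eqref{L} with $v=v_*+w^i$ and data $\cF(z^i)$. As long as $\|z^i\|_3\le C$, we have $m\mu(v)\le c_0$. Hence $z^{i+1}\in\mathcal H^m$ and
$$\|z^{i+1}\|_3\le C\big(\|\cF_*\|_3+\lambda\|z^i\|_3+(\lambda+\iota)\|z^i\|_3^2\big).$$
For small $\lambda$, the iterates thus stay in the stated ball. The difference $z^{i+1}-z^i$ solves~\eqref{L} with data
$$\cF(z^i)-\cF(z^{i-1})-\big(0,0,\lambda(w^i-w^{i-1})\cdot\nabla s^i\big),$$
whose norm in $\mathcal H^0$ is at most $C\lambda\|z^i-z^{i-1}\|_0$. This gives convergence in $\mathcal H^0$, and the same computation gives uniqueness.

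Let $4\le k\le m$, and suppose that the iterates are bounded in $\mathcal H^{k-1}$. By~\eqref{product}, $|\cF(z^i)|_k\le C\lambda|z^i|_k+K$. Then~\eqref{tame} gives $|z^{i+1}|_k\le\frac12|z^i|_k+K$, so that the iterates are bounded in $\mathcal H^k$.
\end{proof}

For these solutions, the quantity~\eqref{small} is at most $C\lambda$. Corollary~\ref{pert} therefore applies to the linearized problems, up to order $m-3$.

\subsection{The problems of higher order}

Let $\cE^j$ be the space of functions of $(x,X,Y)$ whose derivatives of order at most $j$, in all variables, are $O(e^{-\kappa Y})$ for every $\kappa<2\kappa_0$. It is stable under multiplication by $Y$.

\begin{proposition}\label{profiles}
Let $L\ge0$, $m=11L+33$, $m_k=m-10(k+1)$ and $m\lambda\le c$. For $0\le k\le L+1$, the elementary problems have solutions with
$$(\nabla u_k,p_k,\sigma_k)\in W^{m_k,\infty},\qquad(U_k,\nabla U_k,P_k,\Sigma_k)\in\cE^{m_k},\qquad b_{k+1}\in W^{m_k,\infty}.$$
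\end{proposition}

\begin{proof}
\textbf{Step 1: order $0$.} We have $(\nabla u_0,p_0,\sigma_0)\in C^{m-2}$, hence $\gamma\in C^{m-2}$. Let $z(x)$ be given by Proposition~\ref{nonlinear}(2) for $\gamma=\gamma(x)$. Let $\delta^\alpha$ be an iterated difference quotient in $x$, with step $t$. We claim that, for $|\alpha|\le m-3$ and all $\kappa<2\kappa_0$,
\begin{equation}\label{dq}
\sup_{x,t}\|\delta^\alpha z(x)\|_{m-3-|\alpha|}<\infty.
\end{equation}
Apply the discrete Leibniz rule to~\eqref{L} and~\eqref{Fz}. Then $\delta^\alpha z$ solves the problem of Corollary~\ref{pert}, with $v=\bar v=V_0(x+t\alpha)$ and $\bar\tau=S_0(x)$ in~\eqref{B}. The data consist of $\delta^\alpha\cF_*$ and of products of two difference quotients, of total order $\alpha$. Each product has a factor $\delta^{\alpha'}z$ or $\nabla\delta^{\alpha'}s$ with $|\alpha'|<|\alpha|$. The other factor is a quotient of $w$ or $z$ of lower order, or a quotient of $v_*$, $\nabla v_*$ or $\tau_*$. It grows at most linearly in $Y$, and this is absorbed by decreasing $\kappa$ slightly. By induction and the Sobolev product rules, the data are bounded in $\mathcal H^{m-3-|\alpha|}$. This proves~\eqref{dq}.

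Letting $t\to0$, we obtain $z\in\cE^{m-5}$. Integration from $Y=\infty$ gives the assertions on $b_1$ and $U_0$.

\smallskip\textbf{Step 2: compatibility.} Suppose that the problems are solved up to order $k-1$. Put $V_j=\mathsf u_j+U_j$ for $j\le k-1$, and $V_{-1}=0$. Since the $u_i$ are divergence-free, we have $\dv V_j=-\dv_xV_{j-1}$. Also $V_j=0$ on $\Gamma$. Integrating over $\T^d\times(\Omega\cap\{Y<Y_0\})$ shows that $V_{k-1}\cdot e_n$ has zero mean in $(x,X)$ at every height $Y_0>0$. So the polynomial $\int\mathsf u_{k-1}(x,Y)\cdot e_n\,dx$ tends to $0$ at infinity and vanishes identically. Its value at $0$ gives
$$\int_{\T^d}b_k\cdot e_n=0.$$

\smallskip\textbf{Step 3: order $k$.} We subtract $\chi(y)b_k(x)$ from $u_k$. Then $\mathrm{pb}^{(k)}$ becomes the linearized problem around $(u_0,\sigma_0)$, with data in $H^{m_{k-1}-1}$, and $h$ has zero mean by Step~2. Corollary~\ref{pert} gives $(\nabla u_k,p_k,\sigma_k)\in W^{m_{k-1}-3,\infty}$.

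Next we subtract from $W_k$ the product of $\chi(Y)$ with the polynomial in its boundary condition. Then $\mathrm{PB}^{(k)}$ becomes the linearized problem around $(V_0,S_0)$, with data in $\cE^j$, $j=m_{k-1}-4$. Corollary~\ref{pert} solves it for each $x$. As in Step~1, $\delta^\alpha z$ is bounded in $\mathcal H^{j-|\alpha|}$. Hence $(\nabla W_k,P_k,\Sigma_k)\in\cE^{j-2}\subset\cE^{m_k}$, and integration from infinity gives $b_{k+1}$ and $U_k$.
\end{proof}

\begin{remark}\label{cont}
For fixed $L$, all these bounds are uniform in $\lambda\in[0,c/m]$. By compactness and uniqueness, $u_0$ and $u_1$ depend continuously on $\lambda$, with values in $C^2(\overline{\omega_0})$.
\end{remark}

\section{Error estimates}\label{S5}

We now prove Theorem~\ref{th1}. We take $L=N+3$. Then $m\le66(N+1)$, so that Proposition~\ref{profiles} applies if $\lambda_*$ is small. All the profiles have at least $L+13$ bounded derivatives. We work in case (R), with $(x,y)=\eps(X,Y)$.

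\subsection{Remainder}

Define
$$(\hat v,\bar\pi,\bar\tau)=\sum_{k=0}^{L+1}\eps^k(\eps^{-1}u_k,p_k,\sigma_k)+\sum_{k=0}^{L}\eps^k(U_k,P_k,\Sigma_k).$$

\begin{lemma}\label{residual}
The residual $\cN^\eps(\hat v,\bar\pi,\bar\tau)$ is $O(\eps^{L+1})$ in $W^{3,\infty}(\cO)$, and $\hat v$ is $O(\eps^{L+1})$ in $W^{5,\infty}(\partial\cO)$.
\end{lemma}

\begin{proof}
In physical variables, the residual of the first sum is $\sum_{k\le L+1}\eps^kR_k+O(\eps^{L+2})$, where $R_k$ is the residual of $\mathrm{pb}^{(k)}$ for the extended profiles. It belongs to $W^{L+12,\infty}$ and vanishes for $y\ge0$. So it is $O(\eps^{L+2})$ in $W^{3,\infty}(\omega_\eps)$.

By Taylor's formula, the first sum equals $\sum_{k\le L}\eps^k(\mathsf u_k,\mathsf p_k,\mathsf s_k)$ up to an error which is $O(\eps^{L+1}(1+|Y|)^{L+2})$, as are its derivatives of order at most $5$. Every term that the second sum adds to the residual has an exponentially decaying factor. In these terms we may thus replace the first sum by its Taylor polynomial, at a cost $O(\eps^{L+1})$. We are left with the expression~\eqref{formal} for the truncated series, whose coefficients of order at most $L$ vanish.

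On the rough wall we use the same Taylor formula and $\mathsf u_k+U_k=0$. On the upper wall the $u_k$ vanish and the $U_k$ are exponentially small.
\end{proof}

\subsection{Lift procedure}

We remove the boundary values by setting
$$\bar v=\hat v-\chi(Y)\,\hat v(X,-H(X))-\chi(1/\eps-Y)\,\hat v(X,1/\eps).$$
Then $\bar v=0$ on $\partial\cO$, and the residual is still $O(\eps^{L+1})$ in $W^{3,\infty}$. We write it as $(-\dv F^\eps,-h^\eps,-G^\eps)$, where $h^\eps=-\dv\bar v$ has zero mean. The volume of $\cO$ is $O(\eps^{-n})$ and the vertical integration costs $1/\eps$. Therefore $\cF^\eps=(F^\eps,h^\eps,G^\eps)$ satisfies
$$\|\cF^\eps\|_3\le K\eps^{L-n/2},\qquad\text{with }L-n/2\ge N+3/2.$$
By Proposition~\ref{nonlinear} and the bound $1+|Y|\le C/\eps$, we also have
\begin{equation}\label{background}
\big\|\big(\nabla\bar v,\bar\tau,(1+|Y|)\nabla\bar\tau\big)\big\|_{L^\infty}\le C+K\eps,\qquad\|\eps\bar v-u_*\|_{L^\infty}\le C\lambda+K\eps.
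\end{equation}
The derivatives of order at most $3$ of these functions are bounded by $K$. For small $\lambda_*$ and $\eps$, the operator~\eqref{B} thus satisfies~\eqref{Bcond} with $m=3$, uniformly in $\eps$.

\subsection{Estimate on the remainder}

The triple $(\bar v+w,\bar\pi+q,\bar\tau+s)$ is an exact solution if and only if $z$ solves~\eqref{L} with $v=\bar v+w$ and data $\cF^\eps+\cB z+\mathcal Q(z)$, where
$$\mathcal Q(z)=\big(\eps^2\Rey\,w\otimes w,\ 0,\ -\lambda g_a(\nabla w,s)\big),\qquad\|\mathcal Q(z)\|_3\le C\|z\|_3^2.$$
Let $\mathcal X$ be the set of those $z$ for which $w|_{\partial\cO}=0$, $\dv w=h^\eps$ and $\|z\|_3\le K_1\eps^{L-n/2}$. It is complete for the norm of $\mathcal H^0$. For large $K_1$ it is not empty, by Proposition~\ref{linear} with $v=0$.

For $z\in\mathcal X$, the field $\bar v+w$ is admissible. Let $\mathcal Tz=z'$ be the solution of~\eqref{L} with this field and with data $\cF^\eps+\cB z'+\mathcal Q(z)$. By Corollary~\ref{pert}, $\|z'\|_3\le K(\eps^{L-n/2}+\|z\|_3^2)$. So $\mathcal T$ maps $\mathcal X$ into itself if $K_1$ is large and $\eps$ is small.

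For $z_1,z_2\in\mathcal X$, the difference $z_1'-z_2'$ solves the linearized problem with source
$$\mathcal Q(z_1)-\mathcal Q(z_2)-\big(0,0,\lambda(w_1-w_2)\cdot\nabla s_2'\big).$$
Since $\|w_1-w_2\|_0\le C\eps^{-1}\|z_1-z_2\|_0$ and $\|\nabla s_2'\|_{L^\infty}\le K\eps^{3/2}$, we get
$$\|\mathcal Tz_1-\mathcal Tz_2\|_0\le K\eps^{1/2}\|z_1-z_2\|_0.$$
Hence $\mathcal T$ has a fixed point, and it satisfies $\|z\|_{W^{1,\infty}(\cO)}\le K\eps^{N+3/2}$. We return to physical variables. The lift and the profiles of index larger than $N$ contribute $O(\eps^{N+1})$ to the norms in Theorem~\ref{th1}. This proves existence and the expansion.

By~\eqref{background}, the solution satisfies~\eqref{class} if $\lambda_*$ is small compared with $c_*$. Let $(u',p',\sigma')$ be another solution satisfying~\eqref{class}, and let $(w,q,s)$ be its difference with $(u^\eps,p^\eps,\sigma^\eps)$. It solves~\eqref{L}, written in $\omega_\eps$, with $v=u'$, $h=0$ and
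\begin{gather*}
F=\Rey\big((u'-u_*)\otimes w+w\otimes(u^\eps-u_*)\big),\\
G=-\lambda\big(w\cdot\nabla\sigma^\eps+g_a(\nabla u',s)+g_a(\nabla w,\sigma^\eps)\big).
\end{gather*}
By~\eqref{hardy}, \eqref{background} and the bound on the remainder, these data have $L^2$ norm at most $C(c_*+\lambda)\|(\nabla w,s)\|_{L^2}$. For small $c_*$, Proposition~\ref{linear}(1) shows that the difference vanishes. Theorem~\ref{th1} is proved.\qed

\begin{remark}\label{bounds}
For small $\eps$ we have $\|(\nabla u^\eps,\sigma^\eps)\|_{L^\infty}\le C$. In physical variables, the $H^3$ norm of $z$ is at most $K\eps^{n/2-3}\|z\|_3\le K\eps^N$. So $(\nabla u^\eps,p^\eps,\sigma^\eps)$ is bounded in $H^3(\{y>y_0\})$ for every $y_0>0$.
\end{remark}

\section{Optimality of the order}\label{S6}

We prove Theorem~\ref{th2}, with $N=J+3$ and $J$ a large integer. The roughness moves a hyperbolic stagnation point by a distance of order $\eps$. We show that this produces a non-integer power of $\eps$ in the stress. In this section $K$ may depend on $J$, and $C$ does not.

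\subsection{Flows over riblets}

Write $M=(x_1,y)$ and $M_*=(\frac12,\frac12)$. Let $U$ be smooth on $[0,1]$, zero on $\{0,1\}\cup[\frac38,\frac58]$ and positive elsewhere, with $U'(0)>0$ and $|U'|\le1$. Set
$$u_*=(U(y)+\partial_y\psi,\,0,\,-\partial_{x_1}\psi),\qquad\psi=-(x_1-\tfrac12)(y-\tfrac12)\,\chi\big(\tfrac12+\delta_0\log(8|M-M_*|)\big).$$
The function $\psi$ is supported in $\{|M-M_*|\le\frac18\}$. The point $M_*$ is a zero of $u_*$, with planar Jacobian matrix $\mathrm{diag}(-1,1)$. Derivatives falling on the cut-off contribute $O(\delta_0)$ to $\nabla^2\psi$. We fix $\delta_0>0$ so that the operator norm of $\D(u_*)$ is at most $\frac{11}{10}$ everywhere.

We use the forces $f=-\Delta u_*+\phi(M)e_2$, where $\phi$ is smooth and small in $H^3$. The structural constants are uniform for these forces, and Theorem~\ref{th1} applies at order $1$ for small $\lambda$. By uniqueness, the solution does not depend on $x_2$. Let $A$ be the planar Jacobian matrix of the velocity and $w$ its component along $e_2$. In the splitting between the plane and $e_2$, write
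$$I+\frac\lambda r\sigma=\begin{pmatrix}\mathsf B&\mathsf c\\\mathsf c^T&\mathsf e\end{pmatrix}.$$
By Remark~\ref{bounds}, $|\mathsf B-I|\le C\lambda$. With a dot for $u\cdot\nabla$, the constitutive law and the momentum equation along $e_2$ are
\begin{gather}
\lambda(\dot{\mathsf B}-A\mathsf B-\mathsf BA^T)+\mathsf B=I,\qquad\lambda(\dot{\mathsf e}-2\mathsf c\cdot\nabla w)+\mathsf e=1,\label{Be}\\
\lambda(\dot{\mathsf c}-A\mathsf c-\mathsf B\nabla w)+\mathsf c=0,\qquad-(1-r)\Delta w=\tfrac r\lambda\dv\mathsf c+\phi.\label{span}
\end{gather}
The planar velocity, $p$ and $\mathsf B$ solve a closed system. By uniqueness they do not depend on $\phi$. We denote the planar flow map by $\Phi^\eps_t$. System~\eqref{span} is linear, and $\mathsf e$ occurs in no other equation than its own. By uniqueness again, $(w,\mathsf c)$ depends linearly on small $\phi$, and we extend it by linearity.

The key quantity is the Schur complement $\Theta=\mathsf e-1-\mathsf c\cdot\mathsf B^{-1}\mathsf c$. Put $\xi=\mathsf B^{-1}\mathsf c$. Equations~\eqref{Be} and~\eqref{span} give
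$$\lambda\,u\cdot\nabla(\mathsf c\cdot\xi)=\lambda(2\xi\cdot\dot{\mathsf c}-\xi\cdot\dot{\mathsf B}\xi)=2\lambda\mathsf c\cdot\nabla w-\mathsf c\cdot\xi-|\xi|^2.$$
Hence $\lambda\dot\Theta+\Theta=|\xi|^2$. As $\Theta$ is bounded,
\begin{equation}\label{Theta}
\Theta^\eps(M)=\frac1\lambda\int_0^\infty e^{-t/\lambda}\,|\mathsf B^{-1}\mathsf c|^2\big(\Phi^\eps_{-t}(M)\big)\,dt.
\end{equation}

\subsection{Motion of the stagnation point}

Here $\phi=0$. By Remark~\ref{cont}, for small $\lambda$ the field $u_0$ has a zero $M_0$ near $M_*$. Its planar Jacobian matrix $A_0$ at $M_0$ has eigenvalues $\mp\Lambda$, where $\Lambda$ is continuous in $\lambda$ and tends to $1$ as $\lambda\to0$. For large $J$ we can therefore choose $\lambda$ such that
$$\lambda\Lambda=\frac1{J+\frac12}.$$
Then $J\lambda\to1$ as $J\to\infty$, so that $\lambda\le2/N$. We use coordinates $(\zeta_s,\zeta_u)$ in a unit eigenbasis of $A_0$, with $\zeta_s$ along the stable direction, and the norm $|\zeta|=\max(|\zeta_s|,|\zeta_u|)$.

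\begin{lemma}\label{saddle}
Let $J$ be large and let $\rho>0$ be small. For small $\eps$, there are a zero $M_\eps=M_0+O(\eps)$ of the planar velocity and a time $T_\eps$ such that
\begin{gather}
K^{-1}\eps^{J+3/4}\le e^{-T_\eps/\lambda}\le K\eps^{J+1/4},\label{time}\\
|\Phi^\eps_{-t}(M_0)-M_\eps|\le\rho\exp\Big(-\frac{T_\eps-t}{\lambda(J+\frac34)}\Big)\quad(0\le t\le T_\eps),\label{traj}
\end{gather}
with equality in~\eqref{traj} at $t=T_\eps$.
\end{lemma}

\begin{proof}
We first compute $u_1$ for $\lambda=0$, as in~\cite{JM}. In that case $\gamma=U'(0)e_1$ is constant and $\mathrm{PB}^{(0)}$ is the Stokes system. By symmetry, $\cV(\gamma)$ is parallel to $e_1$. The field $W=V-\gamma Y_+$ vanishes on $\Gamma$ and solves $-\Delta W+\nabla P=\gamma\,\delta_{\{Y=0\}}$. Its mean in $X$ equals $\cV(\gamma)$ for all $Y\ge0$. Hence $\gamma\cdot\cV(\gamma)=\|\nabla W\|_{L^2}^2$. This is positive, because $\gamma\,\delta_{\{Y=0\}}$ is not a gradient. So $u_1=(1-y)\cV(\gamma)$ is a nonzero multiple of $e_1$ at $M_*$. By Remark~\ref{cont}, for large $J$ the vector $A_0^{-1}u_1(M_0)$ lies in the open cone $\{|\zeta_u|<|\zeta_s|\}$.

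Near $M_0$ we have $u^\eps=u_0+\eps u_1+O(\eps^2)$ in $C^1$. This field has a zero
$$M_\eps=M_0-\eps A_0^{-1}u_1(M_0)+O(\eps^2).$$
Thus $\zeta(t)=\Phi^\eps_{-t}(M_0)-M_\eps$ starts in the cone, and $|\zeta(0)|$ is comparable to $\eps$. Choose $\delta>0$ such that both numbers $\lambda(\Lambda\pm\delta)$ lie between $1/(J+\frac34)$ and $1/(J+\frac14)$. For small $\rho$ and $\eps$, we have $|\zeta'+A_0\zeta|\le\delta|\zeta|$ as long as $|\zeta|\le\rho$. During that time $\zeta$ stays in the cone, since $|\zeta_s|$ increases and $|\zeta_u|$ decreases on its boundary. Consequently $(\log|\zeta|)'\in[\Lambda-\delta,\Lambda+\delta]$. We take for $T_\eps$ the first time at which $|\zeta|=\rho$.
\end{proof}

\subsection{Interior regularity}

We need slightly more than $J/2$ derivatives of $\mathsf c$. Section~\ref{S4} only provides $cJ$ derivatives, so a sharper estimate is required.

\begin{lemma}\label{interior}
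Let $J$ be large, $\phi$ small and $m\lambda\le\frac58$. Then $\sigma^\eps$ is bounded in $H^m(\cK)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We drop the index $\eps$. For $y\ge\frac1{16}$, the field $u$ is $C^1$-close to $u_*$, and the operator norm of $\D(u)$ is at most $\frac65$. In the strips $\frac18\le y\le\frac14$ and $\frac34\le y\le\frac78$, the planar stream function is strictly monotone in $y$. Its level curves through the middle of each strip are closed graphs. We can thus choose open sets
$$\{\tfrac18<y<\tfrac78\}\supset\mathcal U_3\Supset\mathcal U_4\Supset\dots\Supset\mathcal U_m\supset\cK,$$
bounded by streamlines of the planar part of $u_0$. Composing the stream function of $u$ with fixed functions in each strip gives, for small $\eps$, cut-offs $\chi_j$ such that
$$u\cdot\nabla\chi_j=0,\qquad\chi_j=1\text{ on }\mathcal U_j,\qquad\operatorname{supp}\chi_j\subset\mathcal U_{j-1},\qquad\|\chi_j\|_{W^{2,\infty}}\le K.$$

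We show that $(\nabla u,p,\sigma)$ is bounded in $H^j(\mathcal U_j)$. For $j=3$ this is Remark~\ref{bounds}. Let $4\le j\le m$ and assume it for $j-1$. We regard $(W,Q,S)=\chi_j\nabla^{j-1}(u,p,\sigma)$ as tensors on $\T^3$, with Euclidean norms. Fix a smooth $\eta(y)\in[0,1]$, equal to $1$ on $[\frac18,\frac78]$ and supported in $(\frac1{16},\frac{15}{16})$, and put $v=\eta u$. Differentiating~\eqref{model} gives
\begin{gather*}
\dv\big(2(1-r)\D(W)+S-QI\big)=g,\qquad\dv W=h,\\
S+\lambda v\cdot\nabla S+\lambda\mathcal MS+\lambda\eta\big(g_1(\nabla u,S)+g_1(\nabla W,\sigma)\big)-2r\D(W)=G.
\end{gather*}
By~\eqref{product} and the induction hypothesis, $\|g\|_{L^2}+\|(h,G)\|_{H^1}\le K$. The operator $\mathcal M$ is the sum of the actions of $\eta\nabla u^T$ on the $j-1$ indices of differentiation. Pointwise, its quadratic form satisfies
$$\lambda\,\mathcal MS:S\ge-\tfrac65(j-1)\lambda|S|^2\ge-\tfrac34|S|^2.$$

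Let $R_t=(1-t\Delta)^{-1}$ and $(W_t,Q_t,S_t)=R_t(W,Q,S)$. Norms are now those of $L^2(\T^3)$. For a Lipschitz function $b$ we have
\begin{align*}
[R_t,b]S&=tR_t\big(\partial_i(\partial_ib\,S_t)+\nabla b\cdot\nabla S_t\big),\\
[R_t,v\cdot\nabla]S&=tR_t\big(2\partial_i(\partial_iv\cdot\nabla S_t)-\Delta v\cdot\nabla S_t\big).
\end{align*}
The gradients of these commutators have norms at most $C\|\nabla b\|_{L^\infty}\|S\|$ and $(C+K\sqrt t)\|\nabla S_t\|$ respectively. By Remark~\ref{bounds}, the coefficients $\eta\nabla u$ and $\eta\sigma$ are bounded by $C$, and their Lipschitz norms by $K$. We apply $\nabla R_t$ to the equation for $S$ and test with $\nabla S_t$:
$$\big(\tfrac14-C\lambda-K\sqrt t\big)\|\nabla S_t\|^2\le2r\langle\nabla\D(W_t),\nabla S_t\rangle+\big(C\lambda\|\nabla^2W_t\|+K\big)\|\nabla S_t\|.$$
The Stokes system on $\T^3$ gives $\|\nabla^2W_t\|+\|\nabla Q_t\|\le C\|\nabla S_t\|+K$. Testing it with $\Delta W_t$ then gives $\langle\nabla\D(W_t),\nabla S_t\rangle\le K(1+\|\nabla S_t\|)$. For large $J$ we have $C\lambda\le\frac1{16}$. Hence $\|\nabla S_t\|\le K$ for small $t$, and we let $t\to0$.
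\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

Put $k=\lceil(J+1)/2\rceil$ and $m=k+2$. Since $m\lambda\to\frac12$, Lemma~\ref{interior} applies for large $J$. It bounds $\mathsf c$ in $C^k(\cK)$. We restrict $\eps$ to the sequence $2^{-j}$.

\smallskip\textbf{Step 1: a space of forces.} Along a subsequence, the points $\Phi^\eps_{-T_\eps}(M_0)$ converge to a point $M^\sharp$ with $|M^\sharp-M_0|=\rho$. Since $\rho$ is small, $M^\sharp$ is not a zero of $u_0$. For small $t_0>0$, the set $\mathcal A=\{\Phi^0_{-t}(M^\sharp):0\le t\le t_0\}$ is an embedded arc in $\cK$.

Choose $\ell=k(k+1)+1$ smooth functions $w_i(M)$, compactly supported in $\omega_0$, whose gradients are linearly independent on $\mathcal A$. Consider~\eqref{span} in $\omega_0$, with the coefficients given by $(u_0,\sigma_0)$. The proof of Proposition~\ref{linear} with $\varrho=0$ shows that $(1+\lambda u_0\cdot\nabla)^{-1}$ is bounded on $H^4$, uniformly for small $\lambda$. A Neumann series then solves the first equation of~\eqref{span} for $w=w_i$, with $\mathsf c\in H^4$. The second equation defines a force $\phi_i'\in H^3$.

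System~\eqref{span} is part of the linearized problem around $(u_0,\sigma_0)$. By Corollary~\ref{pert}, the map $\phi\mapsto\nabla w$ is continuous from $H^3$ to $C^0$. So we can replace the $\phi_i'$ by nearby smooth functions $\phi_i$ and keep the gradients independent on $\mathcal A$. We multiply the $\phi_i$ by a small constant, so that all the forces $\phi_i$ and $\phi_i+\phi_{i'}$ are small. Let $E$ be their span, with any Euclidean norm.

If $\phi\in E$ and $\mathsf c=0$ on $\mathcal A$, then $\dot{\mathsf c}=0$ on $\mathcal A$ as well. By~\eqref{span}, $\nabla w=0$ on $\mathcal A$, and so $\phi=0$. Thus, in $\omega_0$, the map $\phi\mapsto\mathsf c|_{\mathcal A}$ is injective on $E$.

\smallskip\textbf{Step 2: the smallest eigenvalue.} Let $q_\eps(\phi)$ be the right-hand side of~\eqref{Theta} at $M=M_0$. It is a quadratic form on $E$, and we call $\mu_\eps$ its smallest eigenvalue. We claim that, along the subsequence,
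\begin{equation}\label{eig}
K^{-1}\eps^{J+3/4}\le\mu_\eps\le K\eps^{J+1/4}.
\end{equation}

For the lower bound we keep only the times $T_\eps\le t\le T_\eps+t_0$ in~\eqref{Theta}. This part of the trajectory converges to $\mathcal A$. By Theorem~\ref{th1}, $\mathsf c$ converges uniformly on $\cK$ to the corresponding solution in $\omega_0$. Step~1 then gives $q_\eps(\phi)\ge K^{-1}e^{-T_\eps/\lambda}|\phi|^2$.

For the upper bound, note that the vanishing at $M_\eps$ of the derivatives of $\mathsf c$ of order less than $k$ amounts to $k(k+1)<\ell$ linear conditions. Some unit vector $\phi\in E$, depending on $\eps$, satisfies them. By Lemma~\ref{interior}, applied to the $\phi_i$, we then have $|\mathsf c(M)|\le K|M-M_\eps|^k$ for $|M-M_\eps|\le\rho$. Moreover $|\mathsf c|\le K$ everywhere. Since $2k>J+\frac34$, \eqref{traj} gives
$$q_\eps(\phi)\le K\int_0^{T_\eps}\exp\Big(-\frac t\lambda-\frac{2k(T_\eps-t)}{\lambda(J+\frac34)}\Big)dt+Ke^{-T_\eps/\lambda}\le Ke^{-T_\eps/\lambda}.$$
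With~\eqref{time}, this proves~\eqref{eig}.

\smallskip\textbf{Step 3: conclusion.} Suppose that~\eqref{false} holds, with $N=J+3$, for each of the forces $\phi=\phi_i+\phi_{i'}$, $i\le i'$. Let $\mathsf T$ be the shift $j\mapsto j+1$. The functions
$$g_j=\prod_{l=0}^N(\mathsf T-2^{-l})\,\sigma^{2^{-j}}$$
are $O(2^{-j(J+4)})$ in $L^2(\cK)$ and bounded in $H^m(\cK)$. They depend on two variables only, so that $\|g_j\|_{L^\infty}\le K\|g_j\|_{L^2}^{1-1/m}\|g_j\|_{H^m}^{1/m}$. As $2m\ge J+4$, we get $g_j(M_0)=O(2^{-j(J+3/2)})$.

We invert the factors $\mathsf T-2^{-l}$ one at a time, summing from infinity if $l<J+\frac32$ and from the first index otherwise. This shows that $\sigma^\eps(M_0)$ is a polynomial in $\eps$ up to $O(\eps^{J+3/2})$. The same is true of $\Theta^\eps(M_0)$, which is a smooth function of $\sigma^\eps(M_0)$. By polarization, the matrix of $q_\eps$ in an orthonormal basis is $\Pi(\eps)+O(\eps^{J+3/2})$, where $\Pi$ is a symmetric matrix polynomial.

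By~\eqref{eig}, along the subsequence $\Pi(\eps)$ is positive definite and
$$K^{-1}\eps^{-J-1/4}\le\operatorname{tr}\Pi(\eps)^{-1}\le K\eps^{-J-3/4}.$$
But $\operatorname{tr}\Pi(\eps)^{-1}$ is a rational function, and the order of its pole at $0$ is an integer. This is a contradiction. So~\eqref{false} fails for one of these forces, and Theorem~\ref{th2} is proved.\qed

\section{Concluding remarks}\label{S7}

\subsection{The wall law}

The corrector $U_0(x,x/\eps,y/\eps)$ has $L^2$ norm $O(\sqrt\eps)$. Theorem~\ref{th1} with $N=1$ therefore shows that $\bar u=u_0+\eps u_1$ satisfies
$$\|u^\eps-\bar u\|_{L^2(\omega_\eps)}\le K\eps^{3/2},\qquad\bar u=\eps\,\cV(\partial_yu_0)\quad\text{on }\{y=0\}.$$
With stress diffusion, the first velocity corrector solves a Stokes problem~\cite{CM}. Here the slip function $\cV$ is defined by the full nonlinear Oldroyd problem $\mathrm{PB}^{(0)}$.

\subsection{Open questions}

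Theorems~\ref{th1} and~\ref{th2} determine the order that can be guaranteed for all data only up to a multiplicative constant. The counterexample uses the Oldroyd-B law and the third component of the velocity. We do not know whether one exists for planar flows or for $a\ne1$. The Maxwell case $r=1$, large Weissenberg numbers, non-periodic patterns and the joint limit in which the diffusion vanishes with $\eps$ are not covered.

\end{document}
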